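\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Spectral compactness near a mean convex boundary]{Spectral compactness and the Fraser--Li conjecture for embedded minimal hypersurfaces near a mean convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a compactness theorem for the Steklov spectrum of embedded minimal hypersurfaces with free boundary which collapse onto the boundary of a strictly mean convex manifold. Every Steklov eigenvalue converges to the corresponding eigenvalue of the Laplacian of the boundary, weighted by mean curvature. No bound on topology, area or curvature is assumed. It follows that, in every dimension, an embedded free boundary minimal hypersurface lying in a sufficiently thin outer shell of the unit ball has first Steklov eigenvalue one, as conjectured by Fraser and Li.
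\end{abstract}

\maketitle

\section{Introduction}

Fraser and Li \cite{FL} proved that embedded free boundary minimal surfaces of a fixed topological type form a smoothly compact family in any three-manifold with nonnegative Ricci curvature and strictly convex boundary. Their proof rests on an estimate which holds in all dimensions: if the principal curvatures of the boundary are at least $k$, then the first Steklov eigenvalue is at least $k/2$. In the unit ball $B^n$ this gives $1/2$, whereas the coordinate functions have eigenvalue $1$ \cite{FS}. They were led to the free boundary version of Yau's conjecture on the first eigenvalue.

\begin{conjecture}[\cite{FL}, Conjecture 3.3]\label{conj}
Every compact properly embedded free boundary minimal hypersurface $\Sigma\subset B^n$ satisfies $\sigma_1(\Sigma)=1$.
\end{conjecture}

For $n=3$, Kusner and McGrath \cite{KM} verified this under symmetry assumptions. Chodosh and Gianocca \cite{CG} recently proved it for all surfaces of genus zero. The case of annuli was obtained independently by Parise and Zhu \cite{PZ}, and reproved by Zhao \cite{Zhao}. These arguments use either a symmetry group or the topology of the surface. Since every orientable topological type occurs \cite{KKMS}, one would like an argument which uses neither.

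When the topology is unbounded, smooth compactness fails, and the hypersurfaces may leave the interior of the ambient manifold altogether. In $B^3$, this happens for the surfaces of Kapouleas and Zou \cite{KZ}. By Karpukhin and Stern \cite{KS}, it also happens for the genus zero maximizers of the normalized first Steklov eigenvalue. Two questions arise.

\medskip
\textbf{Question 1}: If embedded free boundary minimal hypersurfaces collapse onto the ambient boundary, do their Steklov spectra converge?

\medskip
\textbf{Question 2}: Can such a collapse, with many sheets and complicated topology, produce a counterexample to Conjecture \ref{conj}?

\medskip
We answer both questions in all dimensions. Let $H>0$ be the mean curvature of $\partial M$, that is, the sum of its principal curvatures. Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of
\begin{equation}\label{limit}
-\Delta^{\partial M}F=\lambda HF\qquad\text{on }\partial M .
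\end{equation}
We write $0=\sigma_0(\Sigma)\le\sigma_1(\Sigma)\le\cdots$ for the Steklov eigenvalues of $\Sigma$.

\begin{theorem}\label{main}
Let $M^n$, $n\ge3$, be a compact connected Riemannian manifold with connected, strictly mean convex boundary. For every integer $\ell\ge1$ and every $\epsilon>0$ there is $\delta>0$ with the following property. If $\Sigma$ is a compact properly embedded free boundary minimal hypersurface lying within distance $\delta$ of $\partial M$, then
\[
|\sigma_\ell(\Sigma)-\lambda_\ell|\le\epsilon .
\]
\end{theorem}

The number $\delta$ does not depend on the topology, area or curvature of $\Sigma$. In the ball, the approximate statement becomes an exact one.

\begin{theorem}\label{ball}
For every $n\ge3$ there is $r_n<1$ such that every compact properly embedded free boundary minimal hypersurface $\Sigma\subset B^n$ which is disjoint from $\{|x|<r_n\}$ satisfies
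\[
\sigma_1(\Sigma)=\cdots=\sigma_n(\Sigma)=1<\sigma_{n+1}(\Sigma).
\]
Thus Conjecture \ref{conj} holds for $\Sigma$, and the coordinate functions span the first eigenspace.
\end{theorem}

In the general setting of \cite{FL}, we recover the missing factor of two.

\begin{corollary}\label{ricci}
Suppose that $M$ has nonnegative Ricci curvature and that the principal curvatures of $\partial M$ are at least $k>0$. For every $\epsilon>0$ there is $\delta>0$ such that $\sigma_1(\Sigma)\ge k-\epsilon$ for every $\Sigma$ as in Theorem \ref{main}.
\end{corollary}

We do not prove Conjecture \ref{conj} in general. Our results say nothing about hypersurfaces which reach far into the ball, and $r_n$ is not explicit. The examples in the literature to which we know that Theorem \ref{ball} applies have genus zero. Its new content is that no counterexample of any topology or dimension can lie near the sphere.

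Convergence of Steklov eigenvalues to Laplace eigenvalues is known for suitably perforated manifolds, by Girouard and Lagac\'e \cite{GL}, and for the first eigenvalue of maximizing metrics (see \cite{KS}). The difficulty in Theorem \ref{main} is that $\Sigma$ may have arbitrarily many sheets, joined in an unknown way. An eigenfunction could oscillate from one sheet to the next and disappear in the weak limit. This really happens when the sheets collapse onto an interior minimal surface (Remark \ref{sharp}).

The key ingredient is a uniform Rellich inequality which excludes such oscillation (Theorem \ref{rellich}). We measure oscillation with the Dirichlet-to-Neumann operator $\Lambda$ of $M\setminus\Sigma$. As in Choi--Wang \cite{CW} and \cite{FL}, the second fundamental form of $\Sigma$ enters Reilly's formula \cite{Reilly} with opposite signs on the two sides. We deduce that $\Lambda$ is accretive on $H^1(\Sigma)$, so a function can be divided into frequency bands without loss of control of its energy. In a high band, the gradient of the ambient extension is almost normal to $\partial M$ throughout a collar, but it is tangent to $\partial M$ on the boundary itself. A nonlinear divergence identity shows that the gradient cannot turn in this way unless the band carries little mass.

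The paper is organized as follows. Section 2 contains elementary facts about minimal hypersurfaces near $\partial M$. In Section 3 we prove a weighted Reilly formula and the accretivity of $\Lambda$. In Section 4 we estimate a single frequency band and prove the Rellich inequality. The results stated above are proved in Section 5.

\section{Minimal hypersurfaces near the boundary}

Let $M$ be as in Theorem \ref{main}. We write $D$ and $\Delta$ for its connection and Laplacian, $\nu$ for the outward unit normal, and $\II(X,Y)=\langle D_X\nu,Y\rangle$. Let $\rho$ be the distance to $\partial M$, and let $M_\delta=\{\rho\le\delta\}$. All collars below are thin enough for $\rho$ to be smooth on them. Functions on $\partial M$, including $H$, are extended to a collar so as to be constant along normal geodesics.

Throughout, $\Sigma$ is a nonempty smooth compact properly embedded minimal hypersurface meeting $\partial M$ orthogonally. It need not be connected or two-sided. We write $\nabla$ and $\Delta^\Sigma$ for its gradient and Laplacian, and $N$ for a local unit normal. Its outward conormal is $\nu=-D\rho$. We use the normalized measures
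\[
d\mu=\frac{d\Vol_\Sigma}{\Vol(\Sigma)},\qquad d\beta=\frac{d\Vol_{\partial\Sigma}}{\Vol(\Sigma)} .
\]
Fix a smooth function $\omega>0$ on $M$ such that, on $\partial M$, we have $\omega=1$ and
\begin{equation}\label{omega}
\II(X,X)+(\partial_\nu\omega)|X|^2\ge|X|^2\qquad\text{for all }X\in T\partial M.
\end{equation}
On $L^2(\Sigma)$ and $H^1(\Sigma)$ we use the inner products
\[
(f,g)=\int_\Sigma fg\,\omega^{-1}d\mu,\qquad
[f,g]=\int_\Sigma\langle\nabla f,\nabla g\rangle\,d\mu+A(f,g),
\]
with norms $\|f\|$ and $\|f\|_1$. The constant $A\ge1$ depends only on $M$ and $\omega$, and is fixed in Proposition \ref{accretive}. Unless indicated otherwise, $C$ denotes a constant depending only on $M$ and $\omega$. No constant depends on $\Sigma$.

\begin{lemma}\label{basic}
Suppose $\Sigma\subset M_\delta$. For $f,g\in H^1(\Sigma)$,
\begin{gather}
\int_\Sigma f^2|\nabla\rho|^2d\mu\le C\delta\|f\|_1^2,\label{tilt}\\
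\Big|\int_{\partial\Sigma}fg\,d\beta-\int_\Sigma Hfg\,d\mu\Big|\le C\sqrt\delta\,\|f\|_1\|g\|_1.\label{bdry}
\end{gather}
For $\varphi\in C^\infty(\partial M)$,
\begin{equation}\label{lap}
\|\Delta^\Sigma\varphi-\Delta^{\partial M}\varphi\|\le C_\varphi\sqrt\delta .
\end{equation}
\end{lemma}

\begin{proof}
By minimality, $\Delta^\Sigma\psi=\Delta\psi-D^2\psi(N,N)$ for any ambient function $\psi$. The component of $N$ orthogonal to $D\rho$ has length $|\nabla\rho|$, and $D^2\rho(D\rho,\cdot)=0$. Hence
\[
|\Delta^\Sigma\rho+H|\le C(\delta+|\nabla\rho|^2).
\]
The divergence theorem gives
\[
\int_{\partial\Sigma}\psi\,d\beta=-\int_\Sigma\big(\psi\Delta^\Sigma\rho+\langle\nabla\psi,\nabla\rho\rangle\big)d\mu .
\]
Taking $\psi=\rho f^2$ proves \eqref{tilt}. Taking $\psi=fg$ then proves \eqref{bdry}. Finally, $D^2\varphi(D\rho,D\rho)=0$, so $|\Delta^\Sigma\varphi-\Delta^{\partial M}\varphi|\le C_\varphi(\delta+|\nabla\rho|)$. Now \eqref{lap} follows from \eqref{tilt} with $f=1$.
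\end{proof}

The monotonicity formulas in the interior and at the free boundary (see \cite{GLZ}) give $\mu(B_r(x))\le Cr^{n-1}$ for every ball in $M$. By Meyers and Ziemer \cite{MZ}, a measure with this growth satisfies $\int|\psi|\,d\mu\le C\|\psi\|_{W^{1,1}(M)}$. Applied to a square, this is the uniform trace inequality
\begin{equation}\label{trace}
\int_\Sigma u^2d\mu\le C\|u\|_{L^2(M)}\|u\|_{H^1(M)} .
\end{equation}
Let $\mu_\infty$ be the volume measure of $\partial M$, normalized to have mass one.

\begin{lemma}\label{measures}
Suppose $\Sigma_j\subset M_{\delta_j}$ and $\delta_j\to0$. Then $\mu_j\to\mu_\infty$ weakly. If $u_j\to u$ weakly in $H^1(M)$, then $\int u_j^2d\mu_j\to\int u^2d\mu_\infty$.
\end{lemma}

\begin{proof}
Any subsequential limit of $\mu_j$ is a probability measure on $\partial M$. For $\varphi\in C^\infty(\partial M)$ we have $\int\Delta^{\Sigma_j}\varphi\,d\mu_j=0$, because $\partial_\nu\varphi=0$. By \eqref{lap} the limit is harmonic as a distribution, so it equals $\mu_\infty$.

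By \eqref{trace} and Rellich's theorem on $M$, $\int(u_j-u)^2d\mu_j\to0$. Also $\int u^2d\mu_j\to\int u^2d\mu_\infty$: this holds for smooth $u$, and extends to $H^1(M)$ by \eqref{trace}.
\end{proof}

For small $a>0$, we collect the lower order terms which will occur later in
\[
I_a(u)=\int_Mu^2+\int_{\partial M}u^2+\int_{\{\rho\ge a/4\}}|Du|^2 .
\]

\begin{lemma}\label{lower}
Given $a,\theta>0$, there are $\delta>0$ and $C_{a,\theta}$ such that
\[
I_a(u)\le\theta\|u\|_{H^1(M)}^2+C_{a,\theta}\|u\|^2
\]
whenever $\Sigma\subset M_\delta$, $u\in H^1(M)$, and $\Delta u=u$ away from $\Sigma$.
\end{lemma}

\begin{proof}
Otherwise there are $\Sigma_j\subset M_{1/j}$ and such functions $u_j$ with $\|u_j\|_{H^1(M)}=1$ and $I_a(u_j)>\theta+j\|u_j\|^2$. As $I_a(u_j)$ is bounded, $\|u_j\|\to0$. A subsequence converges weakly in $H^1(M)$ to a solution of $\Delta u=u$ in the interior of $M$. Its boundary trace vanishes by Lemma \ref{measures}, so $u=0$. Compactness of the embeddings into $L^2(M)$ and $L^2(\partial M)$, together with interior elliptic estimates, gives $I_a(u_j)\to0$. This is a contradiction.
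\end{proof}

\section{Reilly's formula for single layer potentials}

In this section $\Sigma$ need not be close to $\partial M$. For $q\in L^2(\Sigma)$, define $u=\cG q\in H^1(M)$ by
\begin{equation}\label{potential}
\int_M\big(\langle Du,D\psi\rangle+u\psi\big)=(q,\psi)\qquad\text{for all }\psi\in H^1(M).
\end{equation}
In particular $\|u\|_{H^1(M)}^2=(q,u)$. Equation \eqref{potential} is the weak form of
\begin{equation}\label{strong}
\Delta u=u\ \text{ in }M\setminus\Sigma,\qquad \partial_\nu u=0,\qquad
u_N^+-u_N^-=-\frac{q}{\omega\Vol(\Sigma)} .
\end{equation}
Here $u_N=\langle Du,N\rangle$, and $+$ denotes the side into which $N$ points. The jump does not depend on the choice of $N$. We write $D^2u$ for the Hessian on $M\setminus\Sigma$.

\begin{lemma}\label{regularity}
If $q\in H^{1/2}(\Sigma)$, then $u=\cG q$ is of class $H^2$ on each side of $\Sigma$, up to $\Sigma$ and $\partial M$. In particular $u|_\Sigma\in H^1(\Sigma)$.

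If $q\in H^1(\Sigma)$, then $u$ is the limit in this piecewise $H^2$ norm of continuous functions $u_i$ which are smooth on each closed side and satisfy $\partial_\nu u_i=0$. The jumps of their normal derivatives can be taken to converge in $H^1(\Sigma)$.
\end{lemma}

\begin{proof}
We argue near a point of $\partial\Sigma$, the other cases being simpler. Since $\Sigma$ meets $\partial M$ orthogonally, $-\nu$ has a local extension tangent to $\Sigma$. Its flow gives coordinates $(y,t,s)$ in which $M=\{s\ge0\}$, $\Sigma=\{t=0\}$, and $\partial_s=-\nu$ on $\{s=0\}$. The mixed metric coefficients involving $s$ vanish on $\{s=0\}$. Thus the even reflection of $u$ in $s$ solves an elliptic equation in divergence form with Lipschitz coefficients. Its source is an $H^{1/2}$ density on $\{t=0\}$.

The $y$ and $s$ derivatives of this source lie in $H^{-1}$. Difference quotients therefore show that $\partial_yu$ and $\partial_su$ lie in $H^1$ locally. The equation then gives $\partial_t^2u\in L^2$ on each side.

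For the approximation, localize by a partition of unity with zero normal derivative on $\partial M$, and mollify in $(y,s)$ with a kernel even in $s$. The mollifications converge piecewise in $H^2$, and their jumps converge in $H^1$. Let $j(y,s)$ be the smooth jump of the $t$ derivative of one such mollification. Subtract $|t|j/2$, multiplied by a cutoff in $t$, to obtain a function which is $H^2$ across $\{t=0\}$. Mollify this function in $t$, and add the subtracted term back. The resulting functions are even in $s$, so they satisfy the boundary condition.
\end{proof}

The next identity is a two-sided form of the weighted Reilly formula (compare Qiu and Xia \cite{QX}). It does not contain the second fundamental form of $\Sigma$.

\begin{lemma}[Reilly's formula]\label{reilly}
Let $q\in H^1(\Sigma)$, $u=\cG q$ and $h\in C^\infty(M)$. Then
\begin{align}
2\int_\Sigma\Big\langle\nabla u,\nabla\frac{hq}{\omega}\Big\rangle d\mu
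={}&\int_Mh\big(|D^2u|^2+\Ric(Du,Du)-u^2\big)\notag\\
&+\int_M\big(D^2h(Du,Du)-\Delta h\,|Du|^2\big)\label{R}\\
&+\int_{\partial M}\big(h\,\II(Du,Du)+(\partial_\nu h)|Du|^2\big).\notag
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{regularity}, it is enough to treat a continuous, piecewise smooth $u$ with $\partial_\nu u=0$. For such a function we define $q$ by the jump in \eqref{strong}, and replace $u^2$ by $(\Delta u)^2$ in \eqref{R}. Set
\[
X=h\big(D_{Du}Du-\Delta u\,Du\big)+\langle Du,Dh\rangle Du-|Du|^2Dh .
\]
Away from $\Sigma$, Bochner's formula gives
\[
\dv X=h\big(|D^2u|^2+\Ric(Du,Du)-(\Delta u)^2\big)+D^2h(Du,Du)-\Delta h\,|Du|^2 .
\]
On $\partial M$ we have $\langle X,\nu\rangle=-h\,\II(Du,Du)-(\partial_\nu h)|Du|^2$. On either side of $\Sigma$, minimality gives
\begin{align*}
\langle X,N\rangle={}&\langle\nabla u,\nabla(hu_N)\rangle-hu_N\Delta^\Sigma u\\
&-h\langle D_{\nabla u}N,\nabla u\rangle-h_N|\nabla u|^2 .
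\end{align*}
The last two terms are the same on both sides. By \eqref{strong}, the divergence theorem becomes
\[
\int_{M\setminus\Sigma}\dv X-\int_{\partial M}\langle X,\nu\rangle
=\int_\Sigma\Big(\Big\langle\nabla u,\nabla\frac{hq}\omega\Big\rangle-\frac{hq}\omega\Delta^\Sigma u\Big)d\mu .
\]
Integrate the last term by parts. There is no contribution from $\partial\Sigma$, since the conormal is $\nu$ and $\partial_\nu u=0$.
\end{proof}

\begin{proposition}\label{accretive}
The constant $A$ can be chosen so that, for all $\Sigma$, all $q\in H^1(\Sigma)$ and $u=\cG q$,
\begin{equation}\label{acc}
\int_M\omega|D^2u|^2+\int_{\partial M}|Du|^2+(q,u)\le2[q,u].
\end{equation}
\end{proposition}

\begin{proof}
Take $h=\omega$ in \eqref{R} and use \eqref{omega}. The remaining interior terms are bounded in absolute value by $C_0\|u\|_{H^1(M)}^2=C_0(q,u)$, where $C_0$ depends only on $M$ and $\omega$. Take $A=C_0+1$.
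\end{proof}

The operator $Gq=(\cG q)|_\Sigma$ is bounded, self-adjoint, positive and injective on $L^2(\Sigma)$. Its inverse $\Lambda=G^{-1}$ is a positive self-adjoint operator. For $\tau>0$ let
\[
R_\tau=(1+\tau\Lambda)^{-1},\qquad\text{so that}\qquad 1-R_\tau=\tau\Lambda R_\tau .
\]
Inequality \eqref{acc} says that $\Lambda$ is accretive on $H^1(\Sigma)$. The next lemma is the standard square function estimate for accretive operators (see \cite{Mc}). We include the short proof.

\begin{lemma}\label{square}
The operator $R_\tau$ maps $H^1(\Sigma)$ to itself, and for $f\in H^1(\Sigma)$,
\[
\|R_\tau f\|_1\le\|f\|_1,\qquad
\int_0^\infty\|(1-R_\tau)R_\tau f\|_1^2\,\frac{d\tau}\tau\le\frac12\|f\|_1^2 .
\]
\end{lemma}

\begin{proof}
Let $u=R_\tau f$ and $q=\Lambda u=(f-u)/\tau$. Since $u=Gq$ is the trace of a function in $H^1(M)$, we have $q\in H^{1/2}(\Sigma)$. Lemma \ref{regularity} gives $u\in H^1(\Sigma)$, and hence $q\in H^1(\Sigma)$. By \eqref{acc},
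\begin{equation}\label{positive}
[(1-R_\tau)f,R_\tau f]=\tau[q,u]\ge0 .
\end{equation}
This proves the first inequality.

The resolvent identity now shows that $R_\tau f$ is differentiable in $H^1(\Sigma)$, with derivative $-\tau^{-1}g$, where $g=(1-R_\tau)R_\tau f$. Applying \eqref{positive} to $R_\tau f$, we find
\[
-\frac\tau2\frac d{d\tau}\|R_\tau f\|_1^2=[g,R_\tau f]=\|g\|_1^2+[g,R_\tau^2f]\ge\|g\|_1^2 .
\]
Integration proves the second inequality.
\end{proof}

\section{A uniform Rellich inequality}

We first prove the estimate which will be applied to each frequency band. Here $\tau^{-1}$ plays the role of the frequency.

\begin{proposition}\label{band}
For every $\epsilon>0$ there are $\delta,\tau_0>0$ with the following property. Suppose $\Sigma\subset M_\delta$ and $0<\tau\le\tau_0$. Let $q\in H^1(\Sigma)$ lie in the domain of $\Lambda$, and put $u=\cG q$ and $z=\cG(\tau\Lambda q)$, so that $z=\tau q$ on $\Sigma$. Then
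\[
(q,u)\le\epsilon P,\qquad\text{where}\qquad
P=\frac{\|u\|_1^2+\|z\|_1^2}\tau+\|z\|_{H^1(M)}^2 .
\]
\end{proposition}

\begin{proof}
Fix a small $a\in(0,1/8)$. We will choose $\delta$ and $\tau_0$, depending on $a$, so that $(q,u)\le Ca^{1/4}P$ with $C$ independent of $a$. Constants which may depend on $a$ are written $C_a$.

Since $2\|q\|_1\|u\|_1\le P$, Proposition \ref{accretive} gives
\begin{equation}\label{apriori}
\int_M\omega|D^2u|^2+\int_{\partial M}|Du|^2+\|u\|_{H^1(M)}^2\le P .
\end{equation}
Also $\|u\|^2+\|z\|^2\le\tau P$. Thus for any $\theta>0$ and all small $\delta$, Lemma \ref{lower} gives
\[
I_a(u)+I_a(z)\le(2\theta+C_{a,\theta}\tau)P .
\]
By choosing first $\theta$, and then $\delta$ and $\tau_0$, we may assume that
\begin{equation}\label{small}
\delta\le a^2,\qquad C_a\big(I_a(u)+I_a(z)\big)\le aP
\end{equation}
for each of the finitely many constants $C_a$ below. On $M_a$ write
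\[
e=D\rho,\qquad v=Du,\qquad w=v-\langle v,e\rangle e .
\]

\emph{Step 1: the gradient is almost parallel to $e$ in the collar.}
Let $h=\phi(\rho)$, where $\phi$ is smooth, $0\le\phi\le a$, $\phi(t)=t-t^2/(2a)$ for $t\le a/2$, and $\phi$ is constant for $t\ge a$. On $M_{a/2}$,
\begin{align*}
D^2h(v,v)-\Delta h\,|v|^2
&=\frac{|w|^2}a+\phi'(\rho)\big(D^2\rho(w,w)-\Delta\rho\,|v|^2\big)\\
&\ge\frac{|w|^2}{2a}+c|v|^2 ,
\end{align*}
with $c>0$ depending only on $M$. Here we used that $a$ is small and that $-\Delta\rho=H>0$ on $\partial M$.

On $\partial M$ we have $h=0$ and $\partial_\nu h=-1$. On $\Sigma$ we have $h\le\delta$ and $|\nabla h|\le|\nabla\rho|$. By \eqref{tilt}, the left side of \eqref{R} is therefore at most $C\sqrt\delta\,\|q\|_1\|u\|_1\le CaP$. The first integral on the right side of \eqref{R} is at least $-CaP$. The part of the second integral outside $M_{a/2}$ is at least $-C_aI_a(u)$. Hence
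\begin{equation}\label{step1}
\int_{M_{a/2}}\Big(\frac{|w|^2}{2a}+c|v|^2\Big)\le\int_{\partial M}|v|^2+CaP .
\end{equation}
Together with \eqref{apriori}, this gives
\begin{equation}\label{wsmall}
\int_{M_{a/2}}|w|^2\le CaP .
\end{equation}

\emph{Step 2: a vector field tangent to the level sets of $u$.}
Put $L=a^{-1/4}z$ and
\[
r=\sqrt{|v|^2+L^2},\qquad \chi=\frac{|w|^2}{r^2},\qquad Z=\langle v,e\rangle v-|v|^2e .
\]
Regard these as functions of the unit vector $e$ and of $(v,L)$. Then
\begin{gather*}
|Z|=|v||w|,\qquad|\partial_vZ|\le C|v|,\qquad|\partial_eZ|\le C|v|^2,\\
|\partial_{(v,L)}\chi|\le C\frac{|w|}{r^2},\qquad|\partial_e\chi|\le C\frac{|v||w|}{r^2}.
\end{gather*}
So $\chi Z$, defined to be zero where $r=0$, is a $C^1$ function with
\[
|\chi Z|+|\partial_e(\chi Z)|\le C|w|^2,\qquad|\partial_{(v,L)}(\chi Z)|\le C|w| .
\]
Let $0\le\psi(\rho)\le1$ be a cutoff which equals one on $M_{a/4}$ and zero outside $M_{a/2}$. Set $Y=\psi\chi Z$. By Lemma \ref{regularity}, this vector field is of class $W^{1,1}$ on each side of $\Sigma$. The chain rule, \eqref{apriori}, \eqref{small} and \eqref{wsmall} give
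\begin{equation}\label{divY}
\begin{aligned}
\int_{M\setminus\Sigma}|\dv Y|
&\le C\int_{M_{a/2}}|w|\big(|w|+|D^2u|+a^{-1/4}|Dz|\big)+C_aI_a(u)\\
&\le Ca^{1/4}P .
\end{aligned}
\end{equation}
On $\partial M$ we have $e=-\nu$ and $v=w$, so
\begin{equation}\label{fluxY}
\langle Y,\nu\rangle=\frac{|v|^4}{|v|^2+L^2}\ge|v|^2-a^{-1/2}z^2 .
\end{equation}

\emph{Step 3: the jump across $\Sigma$.}
On $\Sigma$ we have $\psi=1$ and $v=\nabla u+sN$, where $s=u_N$. Only $s$ differs between the two sides. The terms quadratic in $s$ cancel in $\langle Z,N\rangle$, leaving
\[
\langle Y,N\rangle=\chi\big(s\langle\nabla u,\nabla\rho\rangle-|\nabla u|^2\langle e,N\rangle\big).
\]
There is no jump where $q=0$. Elsewhere $L=a^{-1/4}\tau q\ne0$. Since $|\partial_s\chi|\le C/r$ and $r\ge\max(|s|,|L|)$, we have for every real $s$
\[
|\partial_s\langle Y,N\rangle|\le C|\nabla u||\nabla\rho|+Ca^{1/4}\frac{|\nabla u|^2}{\tau|q|} .
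\]
By \eqref{strong}, the jump of $s$ has size at most $C|q|/\Vol(\Sigma)$. Using \eqref{tilt} again, we obtain
\begin{equation}\label{jumpY}
\begin{aligned}
\int_\Sigma|\langle Y^+-Y^-,N\rangle|\,d\Vol_\Sigma
&\le C\int_\Sigma\Big(|q||\nabla\rho||\nabla u|+\frac{a^{1/4}}\tau|\nabla u|^2\Big)d\mu\\
&\le C(\sqrt\delta+a^{1/4})P .
\end{aligned}
\end{equation}
The area of $\Sigma$ has dropped out; this is the purpose of the term $L^2$ in $r$.

\emph{Step 4: conclusion.}
Apply the divergence theorem to $Y$ on $M\setminus\Sigma$. By \eqref{divY}, \eqref{fluxY}, \eqref{jumpY} and \eqref{small},
\[
\int_{\partial M}|v|^2\le a^{-1/2}I_a(z)+Ca^{1/4}P\le Ca^{1/4}P .
\]
Substituting this into \eqref{step1} gives
\[
(q,u)=\|u\|_{H^1(M)}^2\le\int_{M_{a/2}}|v|^2+I_a(u)\le Ca^{1/4}P .\qedhere
\]
\end{proof}

We now sum over the frequency bands.

\begin{theorem}[Rellich inequality]\label{rellich}
For every $\epsilon>0$ there are $\delta>0$ and $C_\epsilon$ such that, for all $\Sigma\subset M_\delta$ and $f\in H^1(\Sigma)$,
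\[
\|f\|^2\le\epsilon\|f\|_1^2+C_\epsilon(Gf,f).
\]
\end{theorem}

\begin{proof}
Let $\delta$ and $\tau_0$ be given by Proposition \ref{band}. For $\tau\le\tau_0$, apply that proposition to
\[
q=\tau^{-1}(1-R_\tau)^2R_\tau f .
\]
This function lies in $H^1(\Sigma)$ by Lemma \ref{square}. It also lies in the range of $R_\tau$, which is the domain of $\Lambda$. With $g=(1-R_\tau)R_\tau f$, the traces of $u$ and $z$ on $\Sigma$ are $R_\tau g$ and $(1-R_\tau)g$. Hence
\[
\|u\|_1^2+\|z\|_1^2\le5\|g\|_1^2 .
\]
Let $m$ be the spectral measure of $f$ for $\Lambda$ on $L^2(\Sigma)$. It has total mass $\|f\|^2$, and
\[
\tau(q,u)=\int\frac{(\tau\xi)^3}{(1+\tau\xi)^6}\,dm(\xi),\qquad
\tau\|z\|_{H^1(M)}^2=\tau(\Lambda z,z)=\int\frac{(\tau\xi)^5}{(1+\tau\xi)^6}\,dm(\xi).
\]
Integrate the inequality $\tau(q,u)\le\epsilon\tau P$ over $(0,\tau_0)$ against $d\tau/\tau$. Put $c_0=\int_0^1s^2(1+s)^{-6}ds$, and note that $\int_0^\infty s^4(1+s)^{-6}ds=1/5$. By Lemma \ref{square},
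\[
c_0\,m\big([\tau_0^{-1},\infty)\big)\le\epsilon\Big(\frac52\|f\|_1^2+\frac15\|f\|^2\Big)\le3\epsilon\|f\|_1^2 .
\]
For the low frequencies,
\[
m\big((0,\tau_0^{-1})\big)\le\tau_0^{-1}\int\xi^{-1}dm(\xi)=\tau_0^{-1}(Gf,f).
\]
Add the two bounds and rename $\epsilon$.
\end{proof}

\begin{corollary}\label{strongconv}
Suppose $\Sigma_j\subset M_{\delta_j}$ and $\delta_j\to0$. If $f_j\in H^1(\Sigma_j)$, the norms $\|f_j\|_1$ are bounded, and $f_j\mu_j\to0$ weakly as measures, then $\|f_j\|\to0$.
\end{corollary}

\begin{proof}
By Theorem \ref{rellich}, it suffices to show that $(f_j,u_j)\to0$, where $u_j=\cG f_j$. By \eqref{trace}, $u_j$ is bounded in $H^1(M)$. Pass to a subsequence with weak limit $u$. For $\psi\in C^\infty(M)$ we have $(f_j,\psi)\to0$, so Lemma \ref{measures} gives
\[
\limsup_j|(f_j,u_j)|\le\sup_j\|f_j\|\cdot\|u-\psi\|_{L^2(\mu_\infty)} .
\]
The right side can be made arbitrarily small. The same argument applies to every subsequence, which proves the claim.
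\end{proof}

\section{The spectral compactness theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma_j\subset M_{\delta_j}$ with $\delta_j\to0$. We must show that $\sigma_\ell(\Sigma_j)\to\lambda_\ell$. The Steklov eigenvalues are the min-max values of
\[
\int|\nabla f|^2d\mu_j\Big/\int f^2d\beta_j .
\]
Use the span of the first $\ell+1$ eigenfunctions of \eqref{limit} as a test space. For $\varphi$ in this space, $|\nabla\varphi|\le|D\varphi|$. By Lemma \ref{measures} and \eqref{bdry},
\[
\int|D\varphi|^2d\mu_j\to\int|\nabla^{\partial M}\varphi|^2d\mu_\infty,\qquad
\int\varphi^2d\beta_j\to\int H\varphi^2d\mu_\infty .
\]
Since the test space is finite dimensional, $\limsup_j\sigma_\ell(\Sigma_j)\le\lambda_\ell$.

For the reverse inequality, pass to a subsequence realizing $\liminf_j\sigma_\ell(\Sigma_j)$. Let $f_j^0,\dots,f_j^\ell$ be the first $\ell+1$ Steklov eigenfunctions, orthonormal in $L^2(\beta_j)$. Their energies are bounded. Since $H>0$, \eqref{bdry} shows that $\|f_j^i\|_1$ is bounded. Along a further subsequence,
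\[
\sigma_i(\Sigma_j)\to s_i,\qquad f_j^i\mu_j\to F^i\mu_\infty\ \text{ weakly},\qquad F^i\in L^2(\partial M).
\]
The limit has an $L^2$ density by the Cauchy--Schwarz inequality and Lemma \ref{measures}.

For $\varphi\in C^\infty(\partial M)$ we have $\partial_\nu\varphi=0$, and therefore
\[
-\int f_j^i\,\Delta^{\Sigma_j}\varphi\,d\mu_j=\sigma_i(\Sigma_j)\int f_j^i\varphi\,d\beta_j .
\]
Using \eqref{lap} and \eqref{bdry}, we may pass to the limit. We obtain $-\Delta^{\partial M}F^i=s_iHF^i$ in the sense of distributions. In particular $F^i$ is smooth.

It remains to show that no mass is lost. The functions $f_j^i-F^i$ satisfy the hypotheses of Corollary \ref{strongconv}, so $\|f_j^i-F^i\|\to0$. By \eqref{bdry},
\[
\int HF^iF^{i'}d\mu_\infty=\lim_j\int f_j^if_j^{i'}d\beta_j .
\]
Thus $F^0,\dots,F^\ell$ are orthonormal eigenfunctions of \eqref{limit}, with eigenvalues at most $s_\ell$. Hence $\lambda_\ell\le s_\ell$, which completes the proof.
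\end{proof}

\begin{proof}[Proof of Theorem \ref{ball}]
On the unit sphere $H=n-1$, so
\[
\lambda_1=\cdots=\lambda_n=1,\qquad\lambda_{n+1}=\frac{2n}{n-1}>2 .
\]
By Theorem \ref{main}, we can choose $r_n\in(0,1)$ so that $\sigma_{n+1}(\Sigma)>1$. The coordinate functions are harmonic on $\Sigma$ and satisfy $\partial_\nu x_i=x_i$. They are linearly independent, since otherwise $\Sigma$ would be an equatorial ball and would contain the origin. So the eigenvalue $1$ occurs at least $n$ times. As $\sigma_0=0$ and $\sigma_{n+1}>1$, it occupies exactly the positions $1,\dots,n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ricci}]
Kolesnikov and Milman \cite{KoM} proved that, if $\Ric\ge0$ and $\II>0$, then
\[
\int_{\partial M}HF^2\le\int_{\partial M}\II^{-1}(\nabla^{\partial M}F,\nabla^{\partial M}F)
\qquad\text{whenever }\int_{\partial M}F=0 .
\]
The constraint has codimension one and $\II^{-1}\le1/k$, so the min-max principle gives $\lambda_1\ge k$. Now apply Theorem \ref{main} with $\ell=1$.
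\end{proof}

\begin{remark}\label{sharp}
\begin{itemize}
\item[(a)] Embeddedness is needed. The disjoint union of two rotated copies of a surface from \cite{KZ} is immersed close to the sphere and has $\sigma_1=0$. In the proof, embeddedness enters through Lemmas \ref{regularity} and \ref{reilly}.
\item[(b)] The analogue of Theorem \ref{main} for collapse onto an interior minimal hypersurface is false. The genus zero surfaces of Folha, Pacard and Zolotareva \cite{FPZ} converge to a double equatorial disk in $B^3$. Their three coordinate functions give $\sigma_3\le1$, whereas the disk has $\sigma_3=2$. The extra eigenfunction has opposite signs on the two sheets. Theorem \ref{rellich} shows that this cannot happen along a strictly mean convex boundary.
\end{itemize}
\end{remark}

\end{document}
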